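\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Spherical manifolds and positive holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Zheng showed that every K\"ahler class of a Hirzebruch manifold contains a metric of positive holomorphic sectional curvature ($H>0$), and the same is now known for toric manifolds and for flag manifolds. We prove it for all smooth projective spherical varieties. The metrics can be taken invariant under a maximal compact subgroup, and the space of such metrics is weakly contractible.

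The proof rests on a criterion which holds for any compact connected group acting on a compact K\"ahler manifold with $b_1=0$. A K\"ahler class contains an invariant metric with $H>0$ if and only if it contains an invariant metric all of whose K\"ahler reductions have $H>0$, in a suitable sense at singular points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a K\"ahler manifold $(X,J,g)$, the holomorphic sectional curvature in the direction of a nonzero real tangent vector $v$ is
\[
H(v)=\frac{R(v,Jv,Jv,v)}{|v|^4}.
\]
For compact $X$ the condition $H>0$ has strong consequences. The scalar curvature is positive (Berger \cite{Berger}), $X$ is simply connected (Tsukamoto \cite{Tsukamoto}), and $X$ is projective and rationally connected (Heier--Wong \cite{HeierWong}, X.~Yang \cite{YangX}). Much less is known about existence. Hitchin \cite{Hitchin} found such metrics on the Hirzebruch surfaces, and Alvarez--Heier--Zheng \cite{AHZ} found them on projectivized vector bundles over any base with $H>0$. In both constructions the fibers have to be small. Yau \cite[Problem 67]{Yau} asked whether the existence of such a metric survives blowing up.

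Yang and Zheng \cite{YZ} studied the role of the K\"ahler class. Their main theorem says that on the Hirzebruch manifold $M_{n,k}=\mathbb{P}(\mathcal{O}(k)\oplus\mathcal{O})\to\CP^{n-1}$ every K\"ahler class contains a metric with $H>0$. They also gave manifolds on which only some of the classes do. This leads to the following question.

\begin{question}\label{which}
On which projective manifolds does every K\"ahler class contain a metric with $H>0$?
\end{question}

Two large families were found in 2026. Zhang \cite{Zhang} proved that the metrics given by Delzant's construction have $H>0$, which covers every K\"ahler class of every projective toric manifold; for $M_{n,k}$ see also Wang \cite{Wang}. By degeneration, Zhang then obtained $H>0$ in some K\"ahler class on any iterated point blow-up of a toric manifold, in particular on any rational surface. Li and Petersen \cite{LP} proved that all homogeneous K\"ahler metrics on flag manifolds have $H>0$, and Lee \cite{Lee} gave a second proof.

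Toric manifolds and flag manifolds are the two simplest kinds of spherical varieties. By a \emph{spherical manifold} we mean a smooth projective variety with an algebraic action of a connected complex reductive group $G$, such that a Borel subgroup of $G$ has an open orbit. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a spherical manifold under $G$, and let $K$ be a maximal compact subgroup of $G$. Then every K\"ahler class of $X$ contains a $K$-invariant K\"ahler metric with $H>0$.
\end{theorem}

When $G$ is a torus this is the toric case, which includes the theorem of Yang and Zheng. When $G$ acts transitively, each class has only one $K$-invariant metric, and we recover the theorem of Li and Petersen. Theorem \ref{main} also applies to all smooth projective equivariant compactifications of reductive groups and of their symmetric spaces, such as the varieties of complete quadrics \cite{DP}. It applies as well to the non-homogeneous horospherical manifolds of Picard number one \cite{Pasquier}, such as the odd symplectic Grassmannians. These last manifolds are not toric, and they are neither projective bundles nor blow-ups, so none of the constructions above reaches them.

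Blowing up an invariant submanifold does not disturb the open orbit. Hence Yau's question has a strong positive answer for invariant centers in spherical manifolds.

\begin{corollary}
Let $X'$ be obtained from a spherical manifold by finitely many blow-ups along smooth $G$-invariant subvarieties. Then every K\"ahler class of $X'$ contains a metric with $H>0$.
\end{corollary}

Two examples are $\CP^3$ blown up along a conic and $\CP^5$ blown up along the Veronese surface.

Yang and Zheng also asked about the topology of the space of metrics with $H>0$ on $M_{n,k}$, and they showed that the $U(n)$-invariant ones form a path-connected space. As $M_{n,k}$ is spherical under $GL_n(\mathbb{C})$, the next theorem extends that result. Spaces of metrics carry the $C^\infty$ topology.

\begin{theorem}\label{space}
Let $X$ and $K$ be as in Theorem \ref{main}. The space of $K$-invariant K\"ahler metrics with $H>0$ on $X$ is path-connected, and all of its homotopy groups vanish. The same is true of the subspace of metrics in any fixed K\"ahler class.
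\end{theorem}

For positive scalar curvature, contractibility in a fixed K\"ahler class was recently proved by Sha \cite{Sha}.

Both theorems come from a result about arbitrary actions of a compact connected group $K$. Let $\omega$ be an invariant K\"ahler form on $X$ with a moment map. For each adjoint orbit $O$ of $K$ one can form the K\"ahler reduction of $X\times O$. We say that $\omega$ has \emph{positive reductions} if all of these have $H>0$. Definition \ref{posred} gives the precise condition, which also makes sense where the reductions are singular.

\begin{theorem}\label{lifting}
Let a compact connected Lie group $K$ act holomorphically on a compact K\"ahler manifold $X$ with $b_1(X)=0$. A K\"ahler class of $X$ contains a $K$-invariant metric with $H>0$ if and only if it contains a $K$-invariant metric with positive reductions.
\end{theorem}

On a spherical manifold the reductions are points, and every invariant metric has positive reductions. Theorem \ref{lifting} has content in other cases too. For instance, it shows that the symmetry of the base $\CP^{n-1}$ is not needed in the theorem of Yang and Zheng.

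\begin{corollary}\label{bundles}
Let $M$ be a compact K\"ahler manifold with $H>0$ and $b_2(M)=1$, and let $L_0,\dots,L_d$ be holomorphic line bundles on $M$, where $d\geq1$. Then every K\"ahler class of $\mathbb{P}(L_0\oplus\cdots\oplus L_d)$ contains a metric with $H>0$.
\end{corollary}

On the other hand, Theorem \ref{main} becomes false if the general Borel orbit is allowed to have codimension one. This is shown by one of the hypersurfaces of \cite{YZ}; see Example \ref{sharp}.

Let us describe the proof of Theorem \ref{lifting}. We put a $K\times K$-invariant K\"ahler metric with $H>0$ on a neighborhood $Y$ of $K$ in its complexification. The reduction of $X\times Y^m$ by $K^m$ is again $X$, with a new metric in the same class. A tangent vector of the reduction lifts to a vector $(v,w_1,\dots,w_m)$, and each $w_j$ adds at least a fixed multiple of $|w_j|^4$ to its curvature. If nonpositive curvature persists as $m\to\infty$, then in the limit $w_j$ must tend to zero. We show that the sequences which do so correspond exactly to the tangent vectors of an adjoint orbit $O$. The limiting curvature is then bounded below by that of the reduction of $X\times O$, which is positive.

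Several of the ideas come from earlier work. That $H$ does not decrease under K\"ahler reduction is due to Kobayashi \cite{Kobayashi}. Zhang \cite{Zhang} and Lee \cite{Lee} used this to obtain $H>0$ on quotients of flat spaces, and these two papers are the closest to ours. Our chain of copies of $Y$ resembles the chain of linear maps in \cite{Lee}, and an exponentially damped tangent vector also appears in \cite{LP}. The deformation is a K\"ahler analogue of Cheeger's \cite{Cheeger}, and Theorem \ref{lifting} is in the spirit of the lifting theorem of Searle and Wilhelm for positive Ricci curvature \cite{SW}. Deformations of K\"ahler structures by imaginary-time flows of functions of the moment map occur, for other purposes, in \cite{BGL}, \cite{LW} and \cite{BHKMN}.

Section 2 puts Kobayashi's formula in a form that can be iterated and defines positive reductions. Section 3 constructs the deformation and proves Theorems \ref{main}, \ref{space} and \ref{lifting}. Section 4 proves Corollary \ref{bundles} and discusses the limits of Theorem \ref{main}.

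\section{Holomorphic sectional curvature and reduction: preliminary results}

Throughout the paper, $K$ is a compact connected Lie group and $G$ is its complexification. Their Lie algebras are $\fk$ and $\fg=\fk\oplus i\fk$, and we fix an $\Ad$-invariant inner product $\langle\cdot,\cdot\rangle$ on $\fk$. K\"ahler manifolds are connected and tangent vectors are real. We denote every K\"ahler metric by $g$, identify it with its form $\omega=g(J\cdot,\cdot)$, and write
\[
R(v)=R(v,Jv,Jv,v)=H(v)|v|^4 .
\]
We use $d^c\rho=-d\rho\circ J$, so that $dd^c=2i\partial\bar\partial$.

If $K$ acts holomorphically on $M$, then $\xi_M$ denotes the vector field generated by $\xi\in\fk$. For $\zeta=\xi+i\eta\in\fg$ we set $\zeta_M=\xi_M+J\eta_M$. When $M$ is compact, these fields generate a holomorphic action of $G$.

\begin{definition}
A \emph{Hamiltonian $K$-manifold} is a K\"ahler manifold $M$ with an action of $K$ by holomorphic isometries and an equivariant map $\mu:M\to\fk$, such that $\mu^\xi=\langle\mu,\xi\rangle$ has gradient $J\xi_M$ for every $\xi\in\fk$.

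(1) A tangent vector at $p\in\mu^{-1}(0)$ is \emph{horizontal} if it is orthogonal to $\zeta_M(p)$ for all $\zeta\in\fg$.

(2) For any $p\in M$, $v\in T_pM$ and $\xi\in\fk$ we put
\[
\Phi_M(v,\xi)=R(v)+4\nabla^2\mu^\xi(v,v)-|\xi_M(p)|^2 .
\]
\end{definition}

Note that $\Phi_M(v,0)=R(v)$. On a product with the diagonal action, $\Phi$ is the sum of the contributions of the factors. Since $\xi_M$ is holomorphic, $\nabla\xi_M$ commutes with $J$. Therefore
\begin{equation}\label{hess}
\nabla^2\mu^\xi(v,v)=g(J\nabla_v\xi_M,v)=\nabla^2\mu^\xi(Jv,Jv),
\qquad \nabla^2\mu^\xi(v,Jv)=0 .
\end{equation}
By equivariance we also have
\begin{equation}\label{isotropic}
g(J\xi_M,\eta_M)=d\mu^\xi(\eta_M)=0\quad\text{on }\mu^{-1}(0),\qquad \xi,\eta\in\fk .
\end{equation}

Now let $M$ be a Hamiltonian $(K\times K')$-manifold with moment map $(\mu,\mu')$, and suppose that $K'$ acts freely on $S=(\mu')^{-1}(0)$. We recall the construction of the K\"ahler reduction \cite[Section 3]{HKLR}. The set $S$ is a submanifold whose normal space is $\{J\eta_M:\eta\in\fk'\}$. The quotient $\overline M=S/K'$ is K\"ahler, and its K\"ahler form pulls back to $\omega|_S$. The projection maps the space of $K'$-horizontal vectors at each point of $S$ isometrically and complex linearly onto the tangent space of $\overline M$. Finally $\mu$ descends to a map $\bar\mu$, which makes $\overline M$ a Hamiltonian $K$-manifold.

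The case $\xi=0$ of the next lemma is Kobayashi's formula \cite{Kobayashi}. We include its proof, because we need the additional terms.

\begin{lemma}\label{reduction}
Let $v$ be a $K'$-horizontal vector at $p\in S$, with image $\bar v$ in $T\overline M$. Then for all $\xi\in\fk$,
\[
\Phi_{\overline M}(\bar v,\xi)=\max_{\eta\in\fk'}\Phi_M\big(v,(\xi,\eta)\big).
\]
In particular, if $M$ has $H>0$ then so does $\overline M$.
\end{lemma}

\begin{proof}
Let $\II$ be the second fundamental form of $S$. Since $\mu'$ vanishes on $S$,
\begin{equation}\label{sff}
g(\II(\cdot,\cdot),J\eta_M)=-\nabla^2\mu'^{\,\eta}\quad\text{on } TS,\qquad\eta\in\fk'.
\end{equation}
By \eqref{hess} we get $\II(Jv,Jv)=\II(v,v)$ and $\II(v,Jv)=0$. The Gauss equation then gives $R_S(v,Jv,Jv,v)=R(v)+|\II(v,v)|^2$. Extend $v$ to a horizontal field $V$ on $S$. At $p$ we have
\[
g([V,JV],\eta_M)=-g(Jv,\nabla_v\eta_M)+g(v,\nabla_{Jv}\eta_M)=2\nabla^2\mu'^{\,\eta}(v,v).
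\]
So the vertical part of $[V,JV]$ has length $2|\II(v,v)|$, and O'Neill's formula adds $3|\II(v,v)|^2$. Using \eqref{sff} again, we obtain
\begin{equation}\label{kob}
R_{\overline M}(\bar v)=R(v)+4|\II(v,v)|^2
=R(v)+\max_{\eta\in\fk'}\big(4\nabla^2\mu'^{\,\eta}(v,v)-|\eta_M(p)|^2\big).
\end{equation}

The field $\xi_M$ is tangent to $S$, so there is $\eta_0\in\fk'$ for which $(\xi,\eta_0)_M(p)$ is horizontal. At $p$ we then have
\[
|(\xi,\eta_0+\eta)_M|^2=|\xi_{\overline M}|^2+|\eta_M|^2 .
\]
The function $f=\mu^\xi+\mu'^{\,\eta_0}$ restricts on $S$ to the pull-back of $\bar\mu^\xi$, and its gradient at $p$ is horizontal. The geodesic of $S$ with initial velocity $v$ projects to a geodesic of $\overline M$. Differentiating $f$ twice along it gives
\[
\nabla^2\bar\mu^\xi(\bar v,\bar v)=\nabla^2f(v,v)+g(\nabla f,\II(v,v))=\nabla^2f(v,v).
\]
Hence
\[
\Phi_M\big(v,(\xi,\eta_0+\eta)\big)
=4\nabla^2\bar\mu^\xi(\bar v,\bar v)-|\xi_{\overline M}|^2
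+R(v)+4\nabla^2\mu'^{\,\eta}(v,v)-|\eta_M|^2 .
\]
Taking the maximum over $\eta$ and using \eqref{kob} proves the lemma.
\end{proof}

Let $K$ act holomorphically on a compact K\"ahler manifold $X$ with $b_1(X)=0$. Every $K$-invariant K\"ahler form $\omega$ has a unique moment map $\mu$ with mean value zero. This map is equivariant and depends continuously on $\omega$, and it is the one we use.

Each adjoint orbit $O\subset\fk$ carries a unique invariant K\"ahler structure for which the inclusion is a moment map. The group $G$ acts transitively on $O$ with parabolic stabilizers; see \cite[Chapter 8]{Besse}. We allow $O$ to be a point. The product $X\times O$ is a Hamiltonian $K$-manifold with moment map $(x,o)\mapsto\mu(x)+o$.

\begin{definition}\label{posred}
An invariant K\"ahler form $\omega$ on $X$ has \emph{positive reductions} if the following holds. For every adjoint orbit $O$, every $(x,o)\in X\times O$ with $\mu(x)+o=0$, and every nonzero horizontal vector $(v,u)$ at $(x,o)$, there exists $\xi\in\fk$ such that
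\[
\Phi_X(v,\xi)+\Phi_O(u,\xi)>0 .
\]
\end{definition}

If $K$ acts freely on the zero level in $X\times O$, then by Lemma \ref{reduction} the condition for this $O$ says exactly that the reduction of $X\times O$ has $H>0$.

\begin{lemma}\label{necessary}
An invariant K\"ahler form with $H>0$ has positive reductions.
\end{lemma}

\begin{proof}
Invariant K\"ahler metrics on flag manifolds have $H>0$ by \cite[Theorem 1.1]{LP}. So $X\times O$ has $H>0$, and we may take $\xi=0$.
\end{proof}

This lemma will be used only for the ``only if'' part of Theorem \ref{lifting}.

\section{K\"ahler metrics with $H>0$ on spherical manifolds}

We first check that invariant metrics on spherical manifolds have positive reductions. We then deform an arbitrary metric with positive reductions to one with $H>0$.

\subsection{The reductions of a spherical manifold}

It is known that the nonempty reductions of a spherical manifold are points (Brion \cite{Brion}, Huckleberry--Wurzbacher \cite{HuW}). We need an infinitesimal form of this fact.

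We use the following consequence of the Kempf--Ness theorem \cite{KN}. Let $W$ be a unitary representation of a compact group, and let $V\in W$ be a nonzero vector with $g(J\xi\cdot V,V)=0$ for all $\xi$ in the Lie algebra. Then the orbit of $V$ under the complexified group is closed. Consequently some invariant holomorphic polynomial $f$ on $W$ satisfies $f(V)\neq f(0)$.

\begin{proposition}\label{spherical}
Let $X$ be a spherical manifold under $G$. Then $b_1(X)=0$, and every $K$-invariant K\"ahler form on $X$ has positive reductions.
\end{proposition}

\begin{proof}
An orbit of a connected solvable linear group is a rational variety. So $X$ is rational and $b_1(X)=0$.

Let $Z=X\times O$, with moment map $\mu_Z$. The stabilizer in $G$ of a point of $O$ contains a Borel subgroup. Hence $G$ has a dense open orbit in $Z$. Let $p\in\mu_Z^{-1}(0)$, let $K_p$ be its stabilizer in $K$, and let $W$ be the horizontal space at $p$. Fix $0\neq V\in W$. It is enough to find $\xi\in\fk_p$ with $\nabla^2\mu_Z^\xi(V,V)\neq0$, because then
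\[
\Phi_Z(V,s\xi)=R(V)+4s\,\nabla^2\mu_Z^\xi(V,V)
\]
is positive for a suitable real number $s$.

Suppose there is no such $\xi$. The group $K_p$ acts unitarily on $W$, and $\xi\in\fk_p$ acts by $\nabla\xi_Z$. By \eqref{hess} and the Kempf--Ness theorem, there is a nonconstant $K_p$-invariant polynomial $f$ on $W$. Linearize the action of $K_p$ holomorphically near $p$. A small ball in $W$ then corresponds to a $K_p$-invariant complex submanifold $\Sigma$ through $p$ with $T_p\Sigma=W$, and we regard $f$ as a function on $\Sigma$.

By \eqref{isotropic}, the stabilizer of $p$ in $\fg$ is $\fg_p=\fk_p\oplus i\fk_p$. Its vector fields are therefore tangent to $\Sigma$ and annihilate $f$. Let $\mathfrak m$ be a complex complement of $\fg_p$ in $\fg$. The map $\mathfrak m\times\Sigma\to Z$, $(\zeta,z)\mapsto\exp(\zeta)z$, has invertible differential at $(0,p)$. Thus $G\Sigma$ contains a neighborhood of $p$, and the dense open orbit meets $\Sigma$ in a nonempty open set. Choose $z$ in this set with $df(z)\neq0$. Then
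\[
\dim_{\mathbb C}Z=\dim_{\mathbb C}(\fg\cdot z)
\leq\dim_{\mathbb C}\mathfrak m+\dim_{\mathbb C}\Sigma-1=\dim_{\mathbb C}Z-1,
\]
which is a contradiction.
\end{proof}

\subsection{New metrics by iterated reduction}

\subsubsection{A metric with $H>0$ near $K$ in $G$}

Let $K\times K$ act on $G$ by $(k,k')\cdot y=ky(k')^{-1}$. The map $(k,a)\mapsto ke^{ia}$ is a diffeomorphism from $K\times\fk$ to $G$, and $|a|$ is a $K\times K$-invariant function on $G$. For $\zeta\in\fg$ we write $\zeta y$ and $y\zeta$ for its right and left translates to $T_yG$. Thus $y\zeta=(\Ad_y\zeta)y$.

\begin{lemma}\label{model}
Let $r>0$. There are an open ball $U\subset\fk$ centered at $0$ and a structure of Hamiltonian $(K\times K)$-manifold on $Y=K\exp(iU)\subset G$ with the following properties.

(1) $H\geq\kappa$ on $Y$ for some constant $\kappa>0$.

(2) The moment map at $e^{ia}$ is $(\nu(a),-\nu(a))$. Here $\nu(a)=h(|a|^2)a$ for a smooth function $h>0$, and $\nu$ is a diffeomorphism from $U$ onto the open ball of radius $r$.

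(3) The K\"ahler form pulls back to zero on $\exp(iU)$.

(4) The map $y\mapsto y^{-1}$ is a holomorphic isometry of $Y$ which exchanges the two $K$-actions and their moment maps.
\end{lemma}

\begin{proof}
For a constant $\Lambda>0$ put
\[
\rho(ke^{ia})=\tfrac12|a|^2-\tfrac{\Lambda}{4}|a|^4,\qquad\omega_Y=dd^c\rho .
\]
In the holomorphic chart $\zeta\mapsto\exp\zeta$ at the identity we have $a=\operatorname{Im}\zeta+O(|\zeta|^2)$. Hence
\[
|a|^2=|\operatorname{Im}\zeta|^2+O(|\zeta|^3),\qquad |a|^4=|\operatorname{Im}\zeta|^4+O(|\zeta|^5).
\]
So $\omega_Y$ is positive at the identity, and the metric and its first derivatives there do not depend on $\Lambda$. By the formula
$R_{j\bar kl\bar m}=-\partial_j\partial_{\bar k}g_{l\bar m}+g^{p\bar q}\,\partial_jg_{l\bar q}\,\partial_{\bar k}g_{p\bar m}$,
the quartic term of $\rho$ adds to $R(\zeta)$ a fixed positive multiple of
\[
\Lambda\,\partial_z^2\partial_{\bar z}^2|\operatorname{Im}(z\zeta)|^4
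=\frac{4\Lambda}{2\pi}\int_0^{2\pi}|\operatorname{Im}(e^{is}\zeta)|^4\,ds .
\]
The equality holds because $|\operatorname{Im}(z\zeta)|^4$ is a homogeneous quartic polynomial in $z,\bar z$. The integral is positive for $\zeta\neq0$. We fix $\Lambda$ so large that $H>0$ at the identity. By continuity and invariance, $\omega_Y$ is K\"ahler and (1) holds once $U$ is small.

Since $\rho$ is invariant, the functions $d\rho(J(\xi,\xi')_Y)$ define an equivariant moment map. The point $e^{ia}$ is fixed by $(e^{sa},e^{sa})$ for all real $s$, so both components of the moment map at $e^{ia}$ commute with $a$. It therefore suffices to evaluate them on elements $\xi,\xi'$ which commute with $a$. Differentiating $\rho(e^{i(a+s\xi)})$ and $\rho(e^{i(a-s\xi')})$ at $s=0$ gives $(\nu(a),-\nu(a))$ with $\nu(a)=(1-\Lambda|a|^2)a$. After shrinking $U$, this is a diffeomorphism onto a ball. Multiplying $\rho$ by a positive constant makes the radius of that ball equal to $r$, and (1) still holds with a new $\kappa$. This proves (2).

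The antiholomorphic involution $ke^{ia}\mapsto e^{ia}k^{-1}$ preserves $\rho$, so it changes the sign of $\omega_Y$. It fixes $\exp(iU)$ pointwise, which gives (3). Inversion is holomorphic and preserves $\rho$, which gives (4).
\end{proof}

We write $\Phi_Y(w;\xi,\xi')$ for $\Phi_Y(w,(\xi,\xi'))$. For $0<t\leq1$, let $Y_t$ be $Y$ with its metric and moment map divided by $t$.

\subsubsection{The deformation}

Let $(X,\omega,\mu)$ be a compact Hamiltonian $K$-manifold with $|\mu|<r$. For an integer $m\geq1$ and $t\in[0,1]$, define
\begin{equation}\label{defF}
F_{m,t}:X\to X,\qquad F_{m,t}(x)=\exp\big(i\,m\,\nu^{-1}(t\mu(x))\big)\cdot x .
\end{equation}
For $t>0$, let $K^{m+1}$ act on $X\times Y_t^m$ by
\[
(k_0,\dots,k_m)\cdot(x,y_1,\dots,y_m)=(k_0x,\;k_0y_1k_1^{-1},\;\dots,\;k_{m-1}y_mk_m^{-1}).
\]
Let $K'$ be the product of the factors numbered $0,\dots,m-1$. It acts freely.

\begin{proposition}\label{deformation}
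The map $F_{m,t}$ is a diffeomorphism, and
\[
\omega_{m,t}=(F_{m,t}^{-1})^*\omega
\]
is a $K$-invariant K\"ahler form on $(X,J)$ in the class of $\omega$. For $t>0$ the map
\[
q(x,y_1,\dots,y_m)=(y_1\cdots y_m)^{-1}\cdot x
\]
induces a holomorphic isometry from the reduction of $X\times Y_t^m$ by $K'$ onto $(X,\omega_{m,t})$. This isometry is equivariant for the last factor $K$. If $\omega$ has $H>0$, then so does $\omega_{m,t}$.
\end{proposition}

\begin{proof}
Since $F_{m,0}$ is the identity, we may assume $t>0$. Let $(\overline M,\bar\omega)$ be the reduction. Choosing $k_{m-1},\dots,k_0$ in turn, we see that each $K'$-orbit contains exactly one point at which every $y_j$ has the form $e^{ia_j}$. This point depends smoothly on the orbit. By Lemma \ref{model}(2), the moment map of $K'$ vanishes there if and only if
\[
t\mu(x)+\nu(a_1)=0,\qquad \nu(a_{j+1})=\nu(a_j)\quad(1\leq j<m).
\]
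Hence the map
\[
\sigma:X\to\overline M,\qquad\sigma(x)=[x,y(x),\dots,y(x)],\qquad y(x)=\exp\big(-i\nu^{-1}(t\mu(x))\big),
\]
is a diffeomorphism. By Lemma \ref{model}(3), $\sigma^*\bar\omega=\omega$.

The map $q$ is a $K'$-invariant holomorphic submersion. The vector fields of the complexified Lie algebra $\fg^m$ of $K'$ are pointwise independent and lie in $\ker dq$. By a dimension count they span it. So $dq$ is a complex linear isomorphism on each horizontal space, and $q$ induces a local biholomorphism $\bar q:\overline M\to X$. It is clearly equivariant for the last factor.

Now $\bar q\circ\sigma=F_{m,t}$. Thus $F_{m,t}$ is a local diffeomorphism of a closed manifold, hence a covering. It is homotopic to the identity through the maps $F_{m,s}$, so it is surjective on $\pi_1$ and is a diffeomorphism. Therefore $\bar q$ is a biholomorphism, and $(\bar q^{-1})^*\bar\omega=\omega_{m,t}$. The same homotopy shows that $[\omega_{m,t}]=[\omega]$. If $\omega$ has $H>0$, then so does $X\times Y_t^m$, and Lemma \ref{reduction} gives the last assertion.
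\end{proof}

\subsubsection{The curvature of the deformed metric}

Let $y\in Y$, and let $\delta:\fg\to\mathbb R$ be a real linear functional. For $j\geq1$ we define $w_j=w_j(y,\delta)\in T_yY$ by
\begin{equation}\label{defw}
g(w_j,\zeta y)=\delta(\Ad_y^{\,j-1}\zeta)\qquad\text{for all }\zeta\in\fg .
\end{equation}
Equivalently,
\begin{equation}\label{recursion}
g(w_1,\zeta y)=\delta(\zeta),\qquad g(w_{j+1},\zeta y)=g(w_j,y\zeta)\qquad\text{for all }\zeta\in\fg.
\end{equation}
For fixed $j$, the vector $w_j$ depends continuously on $(y,\delta)$.

\begin{proposition}\label{curvature}
Let $x\in X$ and $v\in T_xX$, and put
\begin{equation}\label{ydelta}
y=\exp\big(-i\nu^{-1}(\mu(x))\big),\qquad\delta(\zeta)=-g(v,\zeta_X(x)),\qquad w_j=w_j(y,\delta).
\end{equation}
Then $v\mapsto\bar v=dq(v,w_1,\dots,w_m)$ is a linear isomorphism from $T_xX$ to $T_{F_{m,1}(x)}X$, and
\begin{equation}\label{chain}
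R_{\omega_{m,1}}(\bar v)=\max\Big(\Phi_X(v,\xi_0)+\sum_{j=1}^m\Phi_Y(w_j;\xi_{j-1},\xi_j)\Big).
\end{equation}
Here the maximum is over $\xi_0,\dots,\xi_{m-1}\in\fk$, we set $\xi_m=0$, and $\Phi_X$ is computed with $\omega$.
\end{proposition}

\begin{proof}
At the point $(x,y,\dots,y)$, an element $\zeta$ of the $0$th copy of $\fg$ generates the vector $(\zeta_X,\zeta y,0,\dots,0)$. For $1\leq j<m$, an element $\zeta$ of the $j$th copy generates the vector with $-y\zeta$ in the $j$th copy of $Y$ and $\zeta y$ in the next one. Orthogonality to all these vectors is exactly \eqref{recursion}. So the horizontal vectors are the vectors $(v,w_1,\dots,w_m)$ of the statement. Now apply Proposition \ref{deformation}, Lemma \ref{reduction} and the additivity of $\Phi$.
\end{proof}

\subsection{Adjoint orbits revisited}

The next lemma is the main step. It says that an infinite chain of copies of $Y$, along which $w_j$ tends to zero, contributes at least as much to \eqref{chain} as an adjoint orbit would.

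\begin{lemma}\label{orbit}
Let $a\in U$, $y=e^{ia}$ and $o=\nu(a)$, and let $O$ be the adjoint orbit of $o$. Suppose that $w_j=w_j(y,\delta)$ tends to $0$ as $j\to\infty$.

(1) There is $u\in T_oO$ such that $\delta(\zeta)=g(u,\zeta_O(o))$ for all $\zeta\in\fg$.

(2) For every $\xi\in\fk$ and $\varepsilon>0$ there is a sequence $(\xi_j)_{j\geq0}$ in $\fk$, with $\xi_0=\xi$ and with only finitely many nonzero terms, such that
\[
\sum_{j=1}^\infty\Phi_Y(w_j;\xi_{j-1},\xi_j)\geq\Phi_O(u,\xi)-\varepsilon .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the deformation does not change $O$.}
For $\lambda\in O$, the element $\nu^{-1}(\lambda)$ is a multiple of $\lambda$, so its vector field on $O$ vanishes at $\lambda$. Hence the maps \eqref{defF} for $O$ are all equal to the identity. By Proposition \ref{deformation}, the reduction of $O\times Y^N$ is $O$ with its original metric, for every $N\geq1$.

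Using Lemma \ref{model}(4), we invert each $y_j$ and reverse the order of the factors. The statement then reads as follows. Let $K^{N+1}$ act on $Y^N\times O$ by
\[
(k_0,\dots,k_N)\cdot(y_1,\dots,y_N,\lambda)=(k_0y_1k_1^{-1},\dots,k_{N-1}y_Nk_N^{-1},k_N\cdot\lambda).
\]
Then $q'(y_1,\dots,y_N,\lambda)=y_1\cdots y_N\cdot\lambda$ induces a holomorphic isometry from the reduction by the factors $1,\dots,N$ onto $O$. It is equivariant for the factor $0$. The point $P=(y,\dots,y,o)$ lies in the zero level, and $q'(P)=o$.

\smallskip
\emph{Step 2: proof of (1).}
Let $\fk_a$ be the centralizer of $a$ in $\fk$, which is also the centralizer of $o$. The operator $i\operatorname{ad}_a$ on $\fg$ is Hermitian, its spectrum is symmetric about $0$, and $\Ad_y=\exp(i\operatorname{ad}_a)$. Let $D$ be the space of functionals $\delta'$ with $w_j(y,\delta')\to0$. By \eqref{defw}, $D$ is the annihilator of the sum of the eigenspaces of $\Ad_y$ with eigenvalue at least $1$. Therefore
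\[
\dim_{\mathbb R}D=\dim\fk-\dim\fk_a=\dim_{\mathbb R}O .
\]
Moreover there is $\theta\in(0,1)$ such that $|\delta'\circ\Ad_y^j|\leq\theta^j|\delta'|$ for all $\delta'\in D$.

For $u\in T_oO$ put $\delta^u(\zeta)=g(u,\zeta_O(o))$. Let $(w_1',\dots,w_N',u_N)$ be the horizontal vector at $P$ which $dq'$ maps to $u$. The map $dq'$ is isometric on the horizontal space and vanishes on its orthogonal complement. It sends $(\zeta y,0,\dots,0)$ to $\zeta_O(o)$. Hence $g(w_1',\zeta y)=\delta^u(\zeta)$. As in Proposition \ref{curvature}, horizontality now gives
\begin{equation}\label{lift}
w_j'=w_j(y,\delta^u),\qquad g(u_N,\zeta_O(o))=\delta^u(\Ad_y^N\zeta).
\end{equation}
In particular $\sum_{j\leq N}|w_j(y,\delta^u)|^2\leq|u|^2$ for every $N$, so $\delta^u\in D$. The linear map $u\mapsto\delta^u$ is injective. By the dimension count it maps $T_oO$ onto $D$, and (1) follows.

\smallskip
\emph{Step 3: a bound independent of $N$.}
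Fix $u$ with $\delta=\delta^u$, and fix $\xi$. Below, $C$ denotes positive constants which do not depend on $N$ or $j$. By \eqref{defw} and \eqref{lift}, we have $|w_j|\leq C\theta^j$ and $|u_N|\leq C\theta^N$. By Step 1 and Lemma \ref{reduction}, there are $\eta_0=\xi,\eta_1,\dots,\eta_N\in\fk$, depending on $N$, such that
\begin{equation}\label{exact}
\Phi_O(u,\xi)=\sum_{j=1}^N\Phi_Y(w_j;\eta_{j-1},\eta_j)+\Phi_O(u_N,\eta_N).
\end{equation}
Consider the quadratic form $Q(\eta,\eta')=|\eta y-y\eta'|^2$ on $\fk\oplus\fk$. The definition of $\Phi$ gives
\begin{equation}\label{errors}
\begin{aligned}
\big|\Phi_Y(w_j;\eta,\eta')+Q(\eta,\eta')\big|&\leq C\theta^{2j}(1+|\eta|+|\eta'|),\\
\Phi_O(u_N,\eta)&\leq C\theta^{2N}(1+|\eta|).
\end{aligned}
\end{equation}

If $Q(\eta,\eta')=0$, then $\eta=\Ad_y\eta'$. Complex conjugation in $\fg$ gives $\eta=\Ad_y^{-1}\eta'$. Thus $\Ad_y^2\eta'=\eta'$, and so $\eta=\eta'\in\fk_a$. Conversely, $Q$ vanishes on such pairs. Write $\eta=\eta^0+\eta^\perp$ according to $\fk=\fk_a\oplus\fk_a^\perp$. Nonnegative quadratic forms with the same kernel are comparable, so
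\begin{equation}\label{compare}
C^{-1}Q(\eta,\eta')\leq|\eta-\eta'|^2+|(\eta')^\perp|^2\leq C\,Q(\eta,\eta').
\end{equation}
Let $E=\sum_{j=1}^NQ(\eta_{j-1},\eta_j)$. By \eqref{compare} and the Cauchy--Schwarz inequality, $|\eta_j|\leq|\xi|+C\sqrt{jE}$. Then \eqref{exact} and \eqref{errors} give
\[
E\leq C+C\sum_{j=0}^N\theta^{2j}|\eta_j|\leq C(1+\sqrt E).
\]
We conclude that
\begin{equation}\label{energy}
E\leq C,\qquad|\eta_j|\leq C\sqrt N\quad(0\leq j\leq N).
\end{equation}

\smallskip
\emph{Step 4: proof of (2).}
By \eqref{compare} and \eqref{energy}, there is an index $\ell$ with $N/2<\ell\leq N$ and $|\eta_\ell^\perp|^2\leq C/N$. Define
\[
\xi_j=\eta_j\quad(0\leq j\leq\ell),\qquad
\xi_j=\max\Big(0,\,1-\frac{j-\ell}{N^2}\Big)\,\eta_\ell^0\quad(j>\ell).
\]
By \eqref{errors} and \eqref{energy}, the terms of \eqref{exact} with $j>\ell$, together with its last term, add up to at most $C\sqrt N\theta^N$. Hence
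\[
\sum_{j=1}^{\ell}\Phi_Y(w_j;\xi_{j-1},\xi_j)\geq\Phi_O(u,\xi)-C\sqrt N\,\theta^N .
\]
For $j>\ell$ we have $\xi_j\in\fk_a$. So \eqref{compare} gives
\[
\sum_{j>\ell}Q(\xi_{j-1},\xi_j)\leq C\Big(|\eta_\ell^\perp|^2+N^2\cdot\frac{|\eta_\ell^0|^2}{N^4}\Big)\leq\frac CN .
\]
Since $|\xi_j|\leq C\sqrt N$ for all $j$, it follows from \eqref{errors} that
\[
\sum_{j>\ell}\Phi_Y(w_j;\xi_{j-1},\xi_j)\geq-\frac CN-C\sqrt N\,\theta^N .
\]
Adding the two lower bounds and taking $N$ large proves (2).
\end{proof}

\subsection{The proofs of Theorems \ref{main}, \ref{space} and \ref{lifting}}

All three theorems will follow from the next proposition.

\begin{proposition}\label{uniform}
Let $K$ act holomorphically on a compact K\"ahler manifold $X$ with $b_1(X)=0$. Let $\mathcal C$ be a compact set of $K$-invariant K\"ahler forms with positive reductions. Choose $r$ larger than the maximum of $|\mu|$ over $X$ and over $\mathcal C$, and let $Y$ be given by Lemma \ref{model}. Then for all sufficiently large $m$, the form $\omega_{m,1}$ has $H>0$ for every $\omega\in\mathcal C$.
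\end{proposition}

\begin{proof}
Suppose not. By Proposition \ref{curvature}, for infinitely many $m$ there are $\omega^{(m)}\in\mathcal C$, $x^{(m)}\in X$ and a nonzero $v^{(m)}\in T_{x^{(m)}}X$ for which the right side of \eqref{chain} is at most $0$. We normalize $v^{(m)}$ to have length one in a fixed metric. After passing to a subsequence, these data converge to $\omega\in\mathcal C$, $x\in X$ and $0\neq v\in T_xX$.

Define $y$, $\delta$ and $w_j$ from $(\omega,x,v)$ by \eqref{ydelta}. Define $w_j^{(m)}$ from $(\omega^{(m)},x^{(m)},v^{(m)})$ in the same way. For each fixed $j$ we have $w_j^{(m)}\to w_j$ in $TY$.

Let $(\xi_j)_{j\geq0}$ be a sequence in $\fk$ with $\xi_j=0$ for $j\geq N$. For $m\geq N$ it is admissible in \eqref{chain}, and the terms with $j>N$ equal $R_Y(w_j^{(m)})\geq0$. Dropping these terms and letting $m\to\infty$, we get
\[
\Phi_X(v,\xi_0)+\sum_{j=1}^N\Phi_Y(w_j;\xi_{j-1},\xi_j)\leq0,
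\]
where $\Phi_X$ is computed with $\omega$. Since $N$ may be increased at will,
\begin{equation}\label{limit}
\Phi_X(v,\xi_0)+\sum_{j=1}^\infty\Phi_Y(w_j;\xi_{j-1},\xi_j)\leq0
\end{equation}
for every sequence $(\xi_j)$ with finitely many nonzero terms.

For the zero sequence, \eqref{limit} and Lemma \ref{model}(1) give $\kappa\sum_j|w_j|^4\leq-R(v)<\infty$. Thus $w_j\to0$, and Lemma \ref{orbit} applies with $o=-\mu(x)$. Let $u\in T_oO$ be the vector given by part (1) of that lemma. For all $\zeta\in\fg$,
\[
g(v,\zeta_X(x))+g(u,\zeta_O(o))=-\delta(\zeta)+\delta(\zeta)=0 .
\]
So $(v,u)$ is a nonzero horizontal vector at the point $(x,o)$ of the zero level in $X\times O$. By \eqref{limit} and part (2) of the lemma,
\[
\Phi_X(v,\xi)+\Phi_O(u,\xi)\leq0\qquad\text{for all }\xi\in\fk .
\]
This contradicts the assumption that $\omega$ has positive reductions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
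One direction is Lemma \ref{necessary}. For the other, let $\omega$ have positive reductions and apply Proposition \ref{uniform} to $\mathcal C=\{\omega\}$. By Proposition \ref{deformation}, the form $\omega_{m,1}$ is invariant and lies in the class of $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $K$ is connected, so averaging a K\"ahler form over $K$ gives an invariant K\"ahler form $\omega$ in the same class. By Proposition \ref{spherical}, it has positive reductions. By Proposition \ref{uniform}, the form $\omega_{m,1}$ has $H>0$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
Let $\mathcal K$ be the convex set of all invariant K\"ahler forms, or of those in a fixed class. Let $\mathcal H\subset\mathcal K$ be the subset where $H>0$. It is nonempty by Theorem \ref{main}.

Let $f:S^n\to\mathcal H$ be continuous, where $n\geq0$. By convexity, $f$ extends to a continuous map $f:D^{n+1}\to\mathcal K$ on the closed ball. By Proposition \ref{spherical}, we may apply Proposition \ref{uniform} to $\mathcal C=f(D^{n+1})$. Fix the resulting $Y$ and $m$, and put $f_t(z)=f(z)_{m,t}$ for $t\in[0,1]$.

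The diffeomorphism \eqref{defF} depends continuously on $(\omega,t)$ in the $C^\infty$ topology, and hence so does its inverse. Thus $f_t$ is a homotopy with $f_0=f$. By Proposition \ref{deformation}, $f_t(S^n)\subset\mathcal H$ for all $t$. By the choice of $m$, $f_1(D^{n+1})\subset\mathcal H$. Hence $f|_{S^n}$ is null-homotopic in $\mathcal H$.
\end{proof}

\section{K\"ahler metrics with $H>0$ beyond the spherical case}

In this section we apply Theorem \ref{lifting} to actions whose reductions have positive dimension. Let $L_0,\dots,L_d$ be Hermitian holomorphic line bundles on a compact K\"ahler manifold $M$, and let
\[
\pi:X=\mathbb P(L_0\oplus\cdots\oplus L_d)\to M
\]
be the bundle of lines. Take local holomorphic frames of the $L_j$ with squared norms $e^{\varphi_j}$, and let $[z_0:\cdots:z_d]$ be the corresponding fiber coordinates. The forms
\[
\theta_j=dd^c\varphi_j,\qquad\Theta=dd^c\log\sum_je^{\varphi_j}|z_j|^2
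\]
are globally defined on $M$ and on $X$ respectively. The next proposition gives a sufficient condition for the class of a form of Hitchin's type to contain a metric with $H>0$. The fibers need not be small.

\begin{proposition}\label{split}
Let $s>0$, and let $\beta$ be a closed real $(1,1)$-form on $M$. Suppose that $\beta+s\theta_0,\dots,\beta+s\theta_d$ and all their convex combinations are K\"ahler forms with $H>0$. Then $\omega=\pi^*\beta+s\Theta$ is K\"ahler, and its class contains a metric with $H>0$.
\end{proposition}

\begin{proof}
Define functions $\tau_j=e^{\varphi_j}|z_j|^2/\sum_le^{\varphi_l}|z_l|^2$ on $X$. At a given point of $M$, choose frames with $\varphi_j=0$ and $d\varphi_j=0$. Along the fiber over that point, $\omega$ is the direct sum of $\beta+s\sum\tau_j\theta_j$ and a positive multiple of the Fubini--Study form. So $\omega$ is K\"ahler. Also $b_1(X)=b_1(M)=0$ by \cite{Tsukamoto}.

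Let $K=(S^1)^{d+1}$ act by rotating the $z_j$. Up to a nonzero factor and an additive constant, its moment map is $(\tau_0,\dots,\tau_d)$. The adjoint orbits of $K$ are points. By Theorem \ref{lifting}, it suffices to show the following: if $0\neq v\in T_xX$ is orthogonal to $\fg\cdot x$, then $\Phi_X(v,\xi)>0$ for some $\xi\in\fk$.

Let $I=\{j:\tau_j(x)>0\}$, and let $X_I$ be the submanifold where $z_j=0$ for all $j\notin I$. Let $\xi^*$ generate the simultaneous rotation of the $z_j$ with $j\notin I$. Then $X_I$ is a component of the zero set of $\xi^*_X$, so it is totally geodesic. Along $X_I$, the endomorphism $\nabla\xi^*_X$ is zero on tangent vectors and equals $J$ on normal vectors. If $v^\perp$ is the normal part of $v$, then \eqref{hess} gives
\[
\Phi_X(v,c\,\xi^*)=R(v)-4c\,|v^\perp|^2 .
\]
When $v^\perp\neq0$, this is positive for a suitable real number $c$.

Suppose now that $v$ is tangent to $X_I$, so that $\Phi_X(v,\xi)=\Phi_{X_I}(v,\xi)$ for all $\xi$. Fix $j_0\in I$, and let $K'$ be the subtorus which rotates the $z_j$ with $j\in I\setminus\{j_0\}$. The set $S=\{\tau=\tau(x)\}\subset X_I$ is the zero level of a moment map for $K'$ on $X_I$. The group $K'$ acts freely on $S$, and $\pi$ identifies $S/K'$ biholomorphically with $M$. Normalizing $z_{j_0}=1$, we have on $X_I$ near $S$
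\[
d^c\log\sum_{j\in I}e^{\varphi_j}|z_j|^2=\sum_{j\in I}\tau_j\big(d^c\varphi_j+d^c\log|z_j|^2\big).
\]
The $\tau_j$ are constant on $S$, so the reduced K\"ahler form is $\beta+s\sum\tau_j(x)\theta_j$. It has $H>0$ by assumption. Lemma \ref{reduction} now gives $\xi\in\fk'$ with $\Phi_{X_I}(v,\xi)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bundles}]
Let $\omega_0$ be a K\"ahler form on $M$ with $H>0$. Since $b_2(M)=1$, the $\partial\bar\partial$-lemma provides Hermitian metrics on the $L_j$ with $\theta_j=c_j\omega_0$ for real constants $c_j$. Every class in $H^2(X,\mathbb R)$ has the form $[c\,\pi^*\omega_0+s\Theta]$. Suppose this class is K\"ahler. Restricting it to a fiber gives $s>0$, and restricting it to the section $\mathbb P(L_j)$ gives $c+sc_j>0$. With $\beta=c\,\omega_0$, all the convex combinations in Proposition \ref{split} are therefore positive multiples of $\omega_0$, and that proposition applies.
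\end{proof}

The \emph{complexity} of a $G$-variety is the codimension of a general orbit of a Borel subgroup. Spherical manifolds are those of complexity zero. The next example shows that Theorem \ref{main} fails in complexity one, even for rational manifolds and even if invariance of the metric is not required. It is a special case of the hypersurfaces in \cite[Section 4]{YZ}; we only add the torus action.

\begin{example}\label{sharp}
Let $X\subset\CP^2\times\CP^2$ be the smooth threefold
\[
z_0^4w_0+z_1^4w_1+z_2^4w_2=0 .
\]
It is a projectivized vector bundle over the first factor, so it is rational. The torus $(\mathbb C^*)^2$ acts on it by $z_j\mapsto\lambda_jz_j$ and $w_j\mapsto\lambda_j^{-4}w_j$ for $j=1,2$, with complexity one. Let $h_1,h_2$ be the two hyperplane classes. On $X$ we have
\[
h_1^3=h_2^3=0,\qquad h_1^2h_2=1,\qquad h_1h_2^2=4,\qquad c_1(X)=-h_1+2h_2 .
\]
Hence $c_1(X)\cdot(\varepsilon h_1+h_2)^2=2\varepsilon^2+14\varepsilon-4$, which is negative for $0<\varepsilon\leq\frac14$. These K\"ahler classes have negative total scalar curvature. By \cite{Berger}, they contain no metric with $H>0$.
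\end{example}

We finish with what remains open. Our deformation needs a group action. It therefore does not settle Yau's question for arbitrary centers, nor the question of \cite{YZ} on the connectedness of the space of all metrics with $H>0$ on $M_{n,k}$. The next case of Question \ref{which} is that of complexity one. There the reductions have complex dimension at most one, so Theorem \ref{lifting} turns the invariant problem into one about the Gauss curvature of a family of curves with singular points.

\begin{question}
On a smooth projective rational $G$-variety of complexity one, is there a numerical description of the K\"ahler classes which contain a $K$-invariant metric with $H>0$?
\end{question}

\end{document}
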